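# A short proof of absolute continuity for spherically symmetric Dirac operators with potentials infinite at infinity

Claude

*Autonomous unpublished manuscript*

Mathematics Subject Classification: 81Q10, 35Q40, 34L40

**Abstract.** *Schmidt and Yamada showed that a spherically symmetric Dirac operator with a divergent potential has purely absolutely continuous spectrum on the real line when the potential dominates the mass, and on the negative half-line when the two coincide. We give short proofs of both theorems under the original hypotheses. An integration by parts bounds the value of a function $u$ at one point in terms of the norms of $u$ and $(h-\lambda)u$, where $h$ is the radial operator. The spectral conclusions follow directly from this inequality, without subordinacy theory, Weyl functions or oscillation arguments.*

## §1. Introduction.

In [13], Schmidt and Yamada determined the spectral type of the Dirac operator
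$$
H=\alpha\cdot p+m(|x|)\,\beta+q(|x|)\,I_4\qquad(x\in\mathbb R^3,\ p=-i\nabla)
$$
for real coefficients with $q(r)\to\infty$, when either $q$ dominates $m$ or $m\equiv q$. Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices. Our aim is to derive their results by a more elementary argument.

We use their definition of $H$. Let $m,q\in L^1_{\rm loc}([0,\infty))$. Separation of variables leads to the expressions
$$
h_k=J\frac d{dr}+\begin{pmatrix}q+m&k/r\\ k/r&q-m\end{pmatrix},
\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\qquad(k\in\mathbb Z\setminus\{0\})
$$
in $L^2((0,\infty);\mathbb C^2)$. Let $D_0$ consist of the absolutely continuous $u$ with compact support in $(0,\infty)$ and $h_ku\in L^2$. Then $h_k$ is essentially self-adjoint on $D_0$ ([11] Lemma 1; [16] Theorem 5.8 and Corollary to Theorem 6.8). Its closure, also written $h_k$, acts by the same formula on a domain of locally absolutely continuous functions, and $H$ is identified with $\bigoplus_k h_k$.

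For constant mass, absolute continuity of the spectrum goes back to Titchmarsh [15] and Erdélyi [5]. Schmidt [12] obtained it under a condition of bounded variation, and Eastham and Schmidt [4] later studied the spectral density.

The treatment of variable mass in [13] has two stages. First the solutions of $h_ku=\lambda u$ are estimated. For $m\equiv q$ they are unbounded, and a count of their oscillations is needed as well. Then the subordinacy theory of Gilbert and Pearson [6], in Behncke's version [2], turns these estimates into spectral information. For bounded solutions the second stage can be shortened by Simon's Weyl function argument ([14], and the Appendix of [12]), or replaced by Weidmann's theorem [17]. We know of no earlier proof of the theorems of [13] outside this scheme.

We replace both stages by an analogue of the inequality $|u(R)|^2\le2\|u\|\,\|u'\|$, with $h_k-\lambda$ in place of $d/dr$. Applied to vectors with spectral support near $\lambda$, it excludes singular spectrum. Applied to the range of the resolvent, it excludes gaps.

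Several ingredients are borrowed. Testing an estimate on the spectral subspace of a short interval is the device behind the commutator theorems of Putnam [9] and Kato [7]; see also Lavine [8] and, for commutator methods for Dirac operators, Arita and Ito [1]. Pointwise energies for inhomogeneous equations are a standard tool for resolvent estimates, used with coefficients of bounded variation by Datchev and Shapiro [3]. Our quadratic forms are variants of those in [12], [13], and the checks of bounded variation follow computations in [13]. No result of [13] is assumed.

As in [13], $f\in X(\,\cdot\,,\infty)$ means that $f\in X([R,\infty))$ for some $R$. We write $BV$ and $AC$ for bounded variation and absolute continuity, $\|\cdot\|$ for the norm of $L^2(0,\infty)$, and $\|\cdot\|_R$ for that of $L^2(R,\infty)$. Constants may depend on $k$ and $\lambda$, but never on $u$.

## §2. Results.

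The main theorem of [13] is the following. Its proof occupies Section 3.

**Theorem 1.** *Suppose that $q\in L^1_{\rm loc}([0,\infty))$ and $m\in AC_{\rm loc}([0,\infty))$ satisfy*
$$
\begin{aligned}
&\text{(A1)}\qquad q(r)\to\infty\quad(r\to\infty),\\
&\text{(A2)}\qquad \liminf_{r\to\infty}|m(r)|>0,\qquad\limsup_{r\to\infty}|m(r)/q(r)|<1,\\
&\text{(A3)}\qquad m/(q-\lambda)\in BV(\,\cdot\,,\infty)\quad\text{for each }\lambda\in\mathbb R,\\
&\text{(A4)}\qquad m'/(rmq)\in L^1(\,\cdot\,,\infty).
\end{aligned}
$$
*Then $H$ has no singular spectrum, and $\sigma_{ac}(H)=\mathbb R$.*

In Section 4 the same method gives the second theorem of [13].

**Theorem 2.** *Suppose that $m\equiv q\in AC_{\rm loc}([0,\infty))$ satisfies*
$$
\begin{aligned}
&\text{(B1)}\qquad q(r)\to\infty\quad(r\to\infty),\\
&\text{(B2)}\qquad q'/q^{3/2}\in BV(\,\cdot\,,\infty)\cap L^2(\,\cdot\,,\infty).
\end{aligned}
$$
*Then $H$ has no singular spectrum in $(-\infty,0)$, and $\sigma_{ac}(H)=(-\infty,0]$.*

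These conclusions pass to countable direct sums. We therefore fix $k$ and prove them for $h:=h_k$.

## §3. The Case $m\ll q$.

We begin with the spectral criterion used for both theorems.

**Proposition 1.** *Let $m,q\in L^1_{\rm loc}([0,\infty))$ be real and let $I$ be an open interval. Suppose that for each $\lambda\in I$ there are $R,C>0$ such that*
$$
|u(R)|^2\le C\,(\|u\|+\|g\|)\,\|g\|_R,\qquad g:=(h-\lambda)u,\tag{$*$}
$$
*for all $\mathbb R^2$-valued $u\in D_0$. Then $\sigma_s(h)\cap I=\emptyset$ and $I\subset\sigma_{ac}(h)$.*

*Proof.* Let $\lambda\in I$. On any compact interval $K\subset(0,\infty)$, variation of constants gives
$$
\max_K|u|\le C_K\bigl(\min_K|u|+\|g\|\bigr)\qquad(u\in D(h)).\tag1
$$
In particular, $u\mapsto u(R)$ is continuous in the graph norm. Since $h$ has real coefficients and $D_0$ is a core, $(*)$ extends to all $u\in D(h)$, with $C$ doubled.

*There is no singular spectrum in $I$.* Let $P$ be the spectral resolution of $h$, and let $f\in L^2$ have compact support in $(0,\infty)$. Choose $K$ to contain this support and $R$. For $0<\varepsilon\le1$ put $u:=P([\lambda-\varepsilon,\lambda+\varepsilon])f$. Then $\|g\|\le\varepsilon\|u\|$, so $(*)$ and (1) yield
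$$
\|u\|^2=\langle f,u\rangle\le\|f\|_{L^1}\max_K|u|\le C'\sqrt\varepsilon\,\|u\|,
$$
with $C'$ independent of $\varepsilon$. Thus the measure $\mu:=\|P(\cdot)f\|^2$ satisfies
$$
\mu([\lambda-\varepsilon,\lambda+\varepsilon])=O(\varepsilon)\qquad\text{at every }\lambda\in I.
$$
The singular part of a finite positive measure is carried by the points where the symmetric derivative is infinite ([10] Theorem 7.15). Hence $\mu$ is absolutely continuous on $I$. Such $f$ are dense, so $\sigma_s(h)\cap I=\emptyset$.

*Every $\lambda\in I$ belongs to the spectrum.* Otherwise $G:=(h-\lambda)^{-1}$ is bounded and self-adjoint. Let $\chi$ be multiplication by the indicator function of $(0,R)$. For $f\in L^2$ and $u:=G\chi f$ we have $\|g\|_R=0$. So $u(R)=0$ by $(*)$, and $u=0$ on $[R,\infty)$ by uniqueness for the initial value problem. Thus $G\chi=\chi G\chi$, and taking adjoints gives $\chi G=G\chi$.

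Consequently $\chi$ maps $D(h)=\operatorname{ran}G$ into itself. As the elements of $D(h)$ are continuous, they must all vanish at $R$. This is false: multiply a nontrivial solution of the differential equation $hy=\lambda y$ by a smooth cutoff equal to $1$ near $R$. $\square$

*Proof of Theorem 1.* Fix $\lambda\in\mathbb R$. For large $r$ set
$$
a:=\frac m{q-\lambda},\qquad b:=\frac k{r(q-\lambda)},\qquad
A:=\begin{pmatrix}1+a&b\\ b&1-a\end{pmatrix}.
$$
By (A3), $a\in BV(\,\cdot\,,\infty)$. Also $b=aF$, where $F:=k/(rm)$ is bounded and locally absolutely continuous for large $r$ by (A2). By (A1) and (A4),
$$
aF'=-\frac k{r^2(q-\lambda)}-\frac{kq}{q-\lambda}\cdot\frac{m'}{rmq}\in L^1(\,\cdot\,,\infty).
$$
Hence $b\in BV(\,\cdot\,,\infty)$ by the product rule, Proposition 2(i) in the Appendix. Since $\limsup|a|<1$ and $b\to0$, we can choose $\delta>0$, and then $R$, so that on $[R,\infty)$
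$$
q>\lambda,\qquad |a|+|b|\le1-2\delta,\qquad\operatorname{Var}a+\operatorname{Var}b\le\delta.
$$
In particular, $2\delta\le A\le2$ there.

Let $u\in D_0$ be real and put $S:=\sup_{[R,\infty)}|u|^2<\infty$. The equation $(h-\lambda)u=g$ reads $u'=(q-\lambda)JAu-Jg$. Since $J$ is antisymmetric,
$$
Au\cdot u'=-Au\cdot Jg.
$$
Now integrate by parts (Proposition 2(ii)) in each of the three terms of
$$
Au\cdot u=|u|^2+a\,(u_1^2-u_2^2)+2b\,u_1u_2.
$$
For $r\ge R$ this gives
$$
2\delta\,|u(r)|^2\le(Au\cdot u)(r)\le\delta S-2\int_r^\infty Au\cdot u'\le\delta S+4\,\|u\|\,\|g\|_R.
$$
Taking the supremum over $r$, we find $\delta S\le4\|u\|\,\|g\|_R$. This implies $(*)$, and Proposition 1 with $I=\mathbb R$ completes the proof. $\square$

*Remark 1.* In [13] the coefficient matrix of $h-\lambda$ is divided by its smaller eigenvalue, $q-\lambda-\sqrt{m^2+k^2/r^2}$. Three quotients involving this square root must then be shown to have bounded variation. Dividing by $q-\lambda$ leaves only $b$ to be examined.

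## §4. The Case $m\equiv q$.

Put $\gamma:=2q-\lambda$. For real $u\in D_0$, the equation $(h-\lambda)u=g$ becomes
$$
u_1'=-\frac kr\,u_1+\lambda u_2+g_2,\qquad u_2'=\gamma u_1+\frac kr\,u_2-g_1.\tag2
$$
It follows that
$$
(u_1u_2)'=\gamma u_1^2+\lambda u_2^2+u_2g_2-u_1g_1,\tag3
$$
and by integration
$$
\int_0^\infty(\gamma u_1^2+\lambda u_2^2)\le\|u\|\,\|g\|.\tag4
$$
For $\lambda<0$, this virial inequality takes the place of the oscillation count in [13]. For $\lambda>0$, it excludes essential spectrum.

We need one fact about the coefficients, which corresponds to Lemma 1 of [13].

**Lemma 1.** *Assume* (B1) *and* (B2), *and let $\lambda<0$. For large $r$ put $w:=\gamma^{-1/2}$ and $c:=w'+2kw/r$. Then $c\in BV(\,\cdot\,,\infty)$ and $c(r)\to0$ as $r\to\infty$.*

*Proof.* We work on a half-line where $q\ge1$ and $\rho:=q'/q^{3/2}\in BV\cap L^2$. In particular, $\rho\to0$. We have
$$
w'=-\rho F,\qquad F:=(2+|\lambda|/q)^{-3/2},\qquad 0<F\le1,\qquad|F'|\le|\lambda\rho|.
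$$
Thus $w'\to0$ and $w'\in L^2$. Since $\rho F'\in L^1$, Proposition 2(i) gives $w'\in BV$. Finally, $w/r\to0$, and $(w/r)'=w'/r-w/r^2$ is integrable by the Schwarz inequality. $\square$

*Proof of Theorem 2.* First let $\lambda<0$. Choose $R$ so that on $[R,\infty)$ we have $\gamma\ge1$ and $\sup|c|+\operatorname{Var}c\le\sqrt{|\lambda|}$. For real $u\in D_0$ put
$$
N:=w\,(\gamma u_1^2-\lambda u_2^2)\ \ge\ 2\sqrt{|\lambda|}\,|u_1u_2|,\qquad S:=\sup_{[R,\infty)}N<\infty.
$$
From (2) and $(w\gamma)'=-\gamma w'$ we obtain
$$
N'=-c\,(\gamma u_1^2+\lambda u_2^2)+2w\,(\gamma u_1g_2+\lambda u_2g_1).
$$
Since $c$ and $w$ are bounded, (3) turns this into
$$
N'=-c\,(u_1u_2)'+e,\qquad|e|\le C\,(\sqrt\gamma\,|u_1|+|u|)\,|g|.
$$
Integrating and using Proposition 2(ii), we get for $r\ge R$
$$
N(r)\le(\sup|c|+\operatorname{Var}c)\sup_{[R,\infty)}|u_1u_2|+\int_R^\infty|e|
\le\frac S2+C\,(\|\sqrt\gamma\,u_1\|_R+\|u\|)\,\|g\|_R.
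$$
As $\gamma$ is bounded on $[0,R]$, (4) gives $\|\sqrt\gamma\,u_1\|_R\le C(\|u\|+\|g\|)$. Taking the supremum over $r$ and noting that $|u(R)|^2\le CN(R)\le CS$, we arrive at $(*)$. By Proposition 1, $(-\infty,0)$ is contained in $\sigma_{ac}(h)$ and does not meet $\sigma_s(h)$.

It remains to show that $\sigma_{ac}(h)$ contains no $\lambda>0$. Discreteness of the positive spectrum is due to Yamada [18]; we deduce what is needed from (4). Choose $R$ with $\gamma\ge\lambda$ on $[R,\infty)$. Then (4) gives
$$
\lambda\|u\|^2\le\|u\|\,\|g\|+C\int_0^R|u|^2.\tag5
$$
This extends to $D(h)$ by adding the inequalities for the real and imaginary parts and taking the closure.

The restriction map $D(h)\to L^2(0,R)$ is compact for the graph norm. Indeed, let $\psi$ be the spinor on $\mathbb R^3$ corresponding to $u\in D_0$, and let $\eta\in C_0^\infty(\mathbb R^3)$ equal $1$ for $|x|\le R$. Since $q$ is bounded on bounded sets,
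$$
\|\nabla(\eta\psi)\|_{L^2}=\|\alpha\cdot p\,(\eta\psi)\|_{L^2}\le C(\|u\|+\|hu\|),
$$
and Rellich's theorem applies.

If $\lambda$ belonged to $\sigma_{ess}(h)$, there would be unit vectors $u_n\in D(h)$ tending weakly to $0$, with $(h-\lambda)u_n\to0$. Along this sequence the right side of (5) would tend to $0$, while the left side equals $\lambda$. Hence $\sigma_{ess}(h)\subset(-\infty,0]$. Since $\sigma_{ac}(h)$ is closed, it equals $(-\infty,0]$. $\square$

## Appendix.

We record the two forms of integration by parts used above. The first is the product rule that also appears as Proposition 3 of [13]. Suprema and variations are taken over $[R,\infty)$.

**Proposition 2.** *Let $b\in BV([R,\infty))$, and let $F\in AC_{\rm loc}([R,\infty))$ be bounded.*

(i) *If $bF'$ is integrable, then $bF\in BV([R,\infty))$.*

(ii) *If $F$ vanishes for large $r$, then*
$$
\Bigl|\,b(r)F(r)+\int_r^\infty bF'\,\Bigr|\le\sup|F|\cdot\operatorname{Var}b\qquad(r\ge R).
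$$

*Proof.* For $R\le r<s$, integration by parts for Riemann–Stieltjes integrals gives
$$
\Bigl|\,b(s)F(s)-b(r)F(r)-\int_r^sbF'\,\Bigr|=\Bigl|\int_r^sF\,db\,\Bigr|\le\sup|F|\cdot\operatorname{Var}_{[r,s]}b.\tag6
$$
Jumps of $b$ are allowed because $F$ is continuous. Summing over the intervals of a partition proves (i), and taking $s$ large proves (ii). $\square$

*Remark 2.* The $L^2$ condition in (B2) follows from the other hypotheses of Theorem 2. Take $b=q'/q^{3/2}$ and $F=q^{-1/2}$. Then $bF'=-b^2/2$, and (6) bounds $\int_R^s b^2$ independently of $s$.
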